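\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\ab{\overline{a}}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\allowdisplaybreaks

\title{\bf Sharp bounds for causal mediation analysis of a time-to-event endpoint in the presence of dependent competing events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With competing events, the effect of a treatment on a cumulative incidence has a mediated, a direct and a competing-event component. \citet{deng2026} identify these components when the event types share no unmeasured cause. We allow such causes, bound only the cross-ratio that they induce, and determine the exact identified set for any number of event types and any assignment of treatment levels to pathways. Whenever the permitted range includes independence, the set is an interval whose endpoints solve explicit differential equations, and each endpoint is attained at all times by a single law. The interval reduces to the earlier identification formula under independence and expands to the worst-case bounds as the restriction is removed. For proportional frailties of the primary and competing events with an arbitrary joint distribution, we obtain a second sharp interval. It shows that, for a treatment that lowers both hazards, the earlier formula is an upper bound under every shared frailty. We give efficient cross-fitted estimators of the general bounds, and extensions to informative censoring and mediator--outcome confounding.
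\end{abstract}

\section{Introduction}
\subsection{Mediation analysis with competing events}
A vaccine can change the risk of an asymptomatic first infection in three ways. It can act through a measured immune marker, it can act by other biological routes, and it can change the risk of a symptomatic first infection, which removes a participant from the risk set. \citet{deng2026} separate these contributions with the counterfactual cumulative incidence function (CIF) $F_k^{\ab}(t)$, where $\ab=(a_0,a_1,\ldots,a_J)$. This is the probability of a type-$k$ first event by time $t$ when the mediator is generated under treatment $a_0$ and events of type $j$ under treatment $a_j$. Their main identification result, Theorem~1 for natural effects and Theorem~3 for separable effects, is
\begin{equation}\label{eq:g}
F_k^{\ab}(t)=\iint\int_0^t\exp\Big\{-\sum_{j=1}^J\Lambda_j(s;a_j,m,x)\Big\}\,d\Lambda_k(s;a_k,m,x)\,dP(m;a_0,x)\,dP(x).
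\end{equation}
Here $\Lambda_j$ is the observed cumulative hazard of type $j$ given treatment, mediator and covariates, and $P(m;a,x)$ is the conditional law of the mediator.

Formula \eqref{eq:g} rests on their Assumption~2(iii)--(iv), or on a dismissible components condition. Both exclude unmeasured common causes of the event types. This is hard to defend when the types are two forms of one infection, because a heavily exposed participant is at high risk of both. We ask what the data determine about $F_k^{\ab}(t)$ when such causes are present.

\subsection{Unmeasured common causes of competing events}
Existing sensitivity analyses specify the departure from independence completely. \citet{deng2026} use a lognormal proportional frailty, \citet{dengwei2026} use a shared gamma frailty in multi-state models, and \citet{stensrud2021} use a bias function chosen by the analyst. \citet{kawahara2025} compute the bias of the separable effects formula of \citet{stensrud2022} in parametric examples. \citet{park2024} identify conditional separable effects when proxies of the common cause are available.

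A much older literature concerns the net survival function in one sample. It is not identified \citep{tsiatis1975}, and \citet{peterson1976} found its worst-case bounds. \citet{slud1983} and \citet{klein1988} narrowed these by restricting the dependence. \citet{zheng1995} recovered net survival under a known copula, and \citet{rivest2001} gave a closed form and an ordering result for Archimedean copulas. Models with a copula common to all covariate values were studied by \citet{heckman1989}, who obtained identification from rich covariate variation, and by \citet{bond2006} and \citet{honore2006}, who bounded covariate effects on the latent times.

Bounds on net survival do not settle our question, because $F_k^{\ab}$ is the outcome of a race between times from different arms. Their dependence must also be optimized. Without restrictions this is the problem of \citet{makarov1982}. We solve it when the cross-ratio of \citet{clayton1978} and \citet{oakes1989} is bounded.

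\subsection{Our contribution}
First, Theorem~\ref{thm:main} extends \eqref{eq:g} to dependent event types. It gives the exact identified set for every $J$, every $\ab$ and every range of cross-ratios. The cross-ratio may vary freely with the two event times, the types and the covariates. Formula \eqref{eq:g} is the case in which the range is $\{1\}$.

Second, Theorem~\ref{thm:frailty} removes the distributional assumption from the frailty model of \citet{deng2026}, for the decomposition into direct and competing effects. The resulting bounds are sharp within the proportional frailty model itself, and they sign the bias of \eqref{eq:g} for a protective treatment.

Third, Theorem~\ref{thm:est} shows that the bounds of Theorem~\ref{thm:main} can be estimated efficiently, uniformly in time, from nuisance estimators that converge at rate $o_P(n^{-1/4})$. The proofs of the theorems are in the Supplementary Material at the end of the paper.

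\section{Bounding the effects on the type-specific risk}
\subsection{Notation}
We observe covariates $X$, a binary treatment $A$, a mediator $M$, a follow-up time $T$ and an indicator $\Delta\in\{0,\ldots,J\}$, where $0$ denotes censoring. Time is restricted to $[0,t^*]$. Let $M^a$ be the potential mediator. Let $T_j^{a,m}\in(0,\infty]$ be the time of a type-$j$ event under treatment $a$ and mediator value $m$ when the other types are prevented. \citet{deng2026} define the primary event process in this way, and we read their competing processes in the same way. Then $F_k^{\ab}(t)$ is the probability that the smallest of the times $T_j^{a_j,M^{a_0}}$, $j=1,\ldots,J$, has index $k$ and is at most $t$. This is also the separable effects CIF if the treatment has components that act only on $M$ and on the individual $T_j$.

\begin{assumption}[Standard identification assumptions]\label{ass:std}
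Each $T_j^{a,m}$ is a measurable function of $(a,m,X,\Xi)$, where $\Xi$ is unobserved and arbitrary. (i) $A\perp(\Xi,M^0,M^1)\mid X$. (ii) $\Xi\perp M^a\mid X$ for $a=0,1$. (iii) Given $(A,M,X)$, the uncensored first event has type-specific hazards, and they equal the observed hazards $\lambda_j(t;A,M,X)$. (iv) Almost surely, $0<P(A=1\mid X)<1$, the two conditional laws of $M$ are equivalent, and $P(T\ge t^*\mid A,M,X)>0$. (v) $M=M^A$, and the uncensored first event is the first of the $T_j^{A,M}$.
\end{assumption}

Assumption~\ref{ass:std} places no restriction on the dependence between event types. Write $w=(m,x)$ for a stratum and $d\nu(w)=dP(m;a_0,x)\,dP(x)$. Let $P_w$ be the joint law of the $2J$ times $T_j^{a,m}$ given $X=x$. By (i), (ii) and (v), $F_k^{\ab}(t)$ is the $\nu$-average of the type-$k$ CIF of $(T_j^{a_j,m})_j$ under $P_w$. The data determine the law of the first event among $(T_j^{a,m})_j$ for each $a$. Suppressing $w$, we denote its hazards by $\lambda_j^a$ and put
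\[
S^a(s)=\exp\Big(-\sum_{j=1}^J\int_0^s\lambda_j^a\Big),\qquad f_j^a=S^a\lambda_j^a,\qquad F_j^a(s)=\int_0^sf_j^a .
\]
A set in a subscript denotes a sum, as in $F_B=\sum_{j\in B}F_j$. The \emph{identified set} of a quantity is the set of its values over all laws that satisfy the stated assumptions and reproduce the observed law on $[0,t^*]$.

The vector $\ab$ divides the types into the \emph{blocks} $B_b=\{j\ge1:a_j=b\}$, $b=0,1$. If one block is empty, Assumption~\ref{ass:std} alone gives \eqref{eq:g}. We therefore take both blocks to be nonempty.

\subsection{Common causes of bounded strength}
Three collections of times matter: \emph{arm} $0$, \emph{arm} $1$, and the \emph{target world} $(T_j^{a_j,m})_j$. In any one of them, let $R_b$ be the first time in block $B_b$ and $D_b$ its type, and let $K(s,v)=P_w(R_0>s,R_1>v)$. For $j\in B_0$ and $l\in B_1$, let $g_{jl}(s,v)$ be the subdensity of $\{R_0=s,D_0=j,R_1=v,D_1=l\}$. Let $g_j(s\mid v)$ be the subdensity of $\{R_0=s,D_0=j,R_1>v\}$, and define $g_l(v\mid s)$ symmetrically. The cross-ratio is
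\begin{equation}\label{eq:cr}
\theta_{jl}(s,v)=\frac{K(s,v)\,g_{jl}(s,v)}{g_j(s\mid v)\,g_l(v\mid s)} .
\end{equation}

\begin{assumption}[Bounded cross-ratio]\label{ass:cr}
Let $0<L\le\ell\le u\le U<\infty$. In each stratum the above subdensities exist on $[0,t^*]^2$, with $\ell\le\theta_{jl}\le u$ in both arms and $L\le\theta_{jl}\le U$ in the target world.
\end{assumption}

The inequalities are required almost everywhere on $\{K>0\}$, after multiplication by the denominator of \eqref{eq:cr}. The range $[\ell,u]$ is a single-world restriction and $[L,U]$ is a cross-world restriction; they may be taken equal. Dependence within a block is free.

If the times are independent given a common cause $\xi$, with hazards $\lambda_j(s\mid\xi)$, then
\[
\theta_{jl}(s,v)=1+\frac{\mathrm{Cov}\{\lambda_j(s\mid\xi),\lambda_l(v\mid\xi)\}}{E\lambda_j(s\mid\xi)\,E\lambda_l(v\mid\xi)},
\]
with moments taken among the survivors $\{R_0>s,R_1>v\}$. Assumption~\ref{ass:cr} thus bounds the relative covariance of the individual hazards.

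\begin{remark}[The lognormal model]\label{rem:logn}
\citet{deng2026} take $\lambda_j(s\mid\xi)\propto e^{\gamma_j\xi}$ with $\xi$ standard normal. Among survivors, $\xi$ and each of its exponential tilts have a density $e^{-V}$ with $V''\ge1$, and hence variance at most one \citep{brascamp1976}. If $\kappa$ is the cumulant generating function among survivors, then $\log\theta_{jl}=\int_0^{\gamma_j}\int_0^{\gamma_l}\kappa''(r+r')\,dr'\,dr$. So $\theta_{jl}$ lies between $1$ and $e^{\gamma_j\gamma_l}$, and their model satisfies Assumption~\ref{ass:cr}.
\end{remark}

\subsection{The identified set}
Given measurable exponents $\alpha_j(s)\in[\ell,u]$ and $\beta_j(s)\in[L,U]$, consider in each stratum the equations
\begin{align}
g_j&=\Big(\frac{Q_{a_j}}{S^{a_j}}\Big)^{\alpha_j}f_j^{a_j}, & Q_b(t)&=1-\int_0^tg_{B_b}, \label{eq:arm}\\
f_j&=\Big(\frac{S}{Q_{a_j}}\Big)^{\beta_j}g_j, & S(t)&=1-\sum_{j=1}^JF_j(t),\qquad F_j(t)=\int_0^tf_j . \label{eq:target}
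\end{align}
These are three scalar differential equations, for $Q_0$, $Q_1$ and $S$, and they have a unique solution. Equation \eqref{eq:arm} removes the unwanted block from each arm. Equation \eqref{eq:target} lets the two retained blocks compete. For a single type and a constant exponent, \eqref{eq:arm} is the Clayton case of the formula of \citet{rivest2001}.

Define $F_k^+(t)$ and $F_k^-(t)$ as the values of $\int F_k(t)\,d\nu$ for the constant exponents
\begin{equation}\label{eq:ext}
\begin{array}{lll}
F_k^+: & (\alpha_k,\beta_k)=(u,L), & (\alpha_j,\beta_j)=(\ell,U)\ \text{ for } j\ne k,\\[2pt]
F_k^-: & (\alpha_k,\beta_k)=(\ell,U), & (\alpha_j,\beta_j)=(u,L)\ \text{ for } j\ne k.
\end{array}
\end{equation}

\begin{theorem}[Sharp identification]\label{thm:main}
Under Assumptions~\ref{ass:std} and \ref{ass:cr}, the following hold.
\begin{enumerate}
\item[(i)] The identified set of the curves $(F_1^{\ab},\ldots,F_J^{\ab})$ consists exactly of the curves $\int(F_1,\ldots,F_J)\,d\nu$ obtained from \eqref{eq:arm}--\eqref{eq:target} with measurable $\alpha_j(s,w)\in[\ell,u]$ and $\beta_j(s,w)\in[L,U]$.
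\item[(ii)] Suppose that $L\le1$, or that $B_{a_k}=\{k\}$. Then for every $t\le t^*$ the identified set of $F_k^{\ab}(t)$ is
\[
\big[F_k^-(t),\,F_k^+(t)\big].
\]
Each endpoint is attained for all $t\le t^*$ by a single law.
\end{enumerate}
\end{theorem}

The condition $L\le1$ holds whenever independence is permitted. Part (ii) needs more than a termwise comparison. Raising the type-$k$ rate early depletes $Q_{a_k}$, which can later lower that rate and raise the rates of the other types in its block. The proof shows that the later loss never exceeds the early gain.

\begin{remark}[Relation to point identification]
If $L=U=1$, then $f_j/S=\lambda_j^{a_j}$ and both endpoints equal \eqref{eq:g}. The validity of the bounds uses Assumption~\ref{ass:cr} only through Lemma~\ref{lem:nec}. For $L=U=1$, the conclusion of that lemma says that survival from one block does not change the hazards of the other, which follows from Assumption~2(iii)--(iv) of \citet{deng2026}. Their identification theorem is therefore a special case.

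Conversely, suppose that $\ell\le1\le u$, that $L<U$, and that the observed hazards are positive. Set all exponents to one except $\beta_k$. This multiplies the type-$k$ hazard by $(S/Q_{a_k})^{\beta_k-1}$, where $S<Q_{a_k}$ after time zero, and leaves the other hazards unchanged. Point identification then fails at every $t>0$.
\end{remark}

The decomposition of \citet{deng2026} uses four vectors: $\overline0$, $\bm e_0=(1,0,\ldots,0)$, the vector $\bm e_k$ with ones only in positions $0$ and $k$, and $\overline1$. The mediated, direct and competing effects NME, NDE and NCE are the successive differences of their CIFs. Only $\bm e_k$ has two nonempty blocks, and for it $B_1=\{k\}$.

\begin{corollary}
Under Assumptions~\ref{ass:std} and \ref{ass:cr} with $\ab=\bm e_k$, and for all $L\le\ell\le u\le U$, $\mathrm{NME}_k(t)$ is point identified. The identified set of $(\mathrm{NDE}_k(t),\mathrm{NCE}_k(t))$ is the segment
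\[
\big\{\big(z-F_k^{\bm e_0}(t),\ F_k^{\overline1}(t)-z\big):\ F_k^-(t)\le z\le F_k^+(t)\big\}.
\]
\end{corollary}

At the other extreme, the intervals expand to the bounds obtained by combining the inequalities of \citet{peterson1976} and \citet{makarov1982}.

\begin{proposition}\label{prop:limit}
Let the observed hazards be positive, and put $b=a_k$ and $G=F_k^b+F^b_{B_{1-b}}$. As $L=\ell\to0$ and $U=u\to\infty$,
\begin{align*}
F_k^-(t)&\to\int\max_{v\le t}\{F_k^b(v)+S^{1-b}(v)-1\}\,d\nu,\\
F_k^+(t)&\to\int\min\Big[G(t),\ \min_{v\le t}\{G(v)+1-F^{1-b}_{B_{1-b}}(v)\}\Big]\,d\nu .
\end{align*}
In the absence of ties, these limits bound $F_k^{\ab}(t)$ under Assumption~\ref{ass:std} alone.
\end{proposition}

\section{Proportional frailty with an unknown distribution}
Assumption~\ref{ass:cr} lets the common cause interact with treatment. The frailty model of \citet{deng2026} does not, and we now keep that structure while leaving the frailty distribution free. Take $a_k=1$ and $a_j=0$ for the other event types, as in $\bm e_k$. In this section and its proof, subscript $1$ denotes the primary event and subscript $2$ the pooled competing events.

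\begin{assumption}[Proportional frailty]\label{ass:fr}
Under each $P_w$ there are positive, square-integrable variables $(Z_1,Z_2)$, given which the event times are independent. The hazard of $T_j^{a,m}$ is $Z_1\mu_j(t;a,w)$ for the primary type and $Z_2\mu_j(t;a,w)$ for each competing type, where the $\mu_j$ are unspecified. The Laplace transform $\mathcal L(r_1,r_2)=E e^{-r_1Z_1-r_2Z_2}$ satisfies
\[
\ell\le\frac{\mathcal L\,\partial_1\partial_2\mathcal L}{\partial_1\mathcal L\,\partial_2\mathcal L}\le u .
\]
\end{assumption}

The law of $(Z_1,Z_2)$ may depend on $w$. By Remark~\ref{rem:logn}, Assumption~\ref{ass:fr} contains the lognormal model when $J=2$ or the competing types have a common $\gamma_j$.

Let $\rho_{\alpha,\beta}(z)=z^\alpha$ for $z\ge1$ and $\rho_{\alpha,\beta}(z)=z^\beta$ for $0\le z\le1$. In each stratum solve
\begin{equation}\label{eq:fr}
F_1'=\rho_{\alpha,\beta}(S/S^1)\,f_1^1,\qquad F_2'=\rho_{\beta,\alpha}(S/S^0)\,f_2^0,\qquad S=1-F_1-F_2,
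\end{equation}
with $F_1(0)=F_2(0)=0$, and put $F^{[\alpha,\beta]}(t)=\int F_1(t)\,d\nu$.

\begin{theorem}[Sharp bounds over frailty distributions]\label{thm:frailty}
Under Assumptions~\ref{ass:std} and \ref{ass:fr},
\[
F^{[\ell,u]}(t)\le F_k^{\ab}(t)\le F^{[u,\ell]}(t),\qquad t\le t^*.
\]
Suppose also that $u>\max(\ell,1)$ and that the observed hazards are bounded away from zero and infinity. Then this interval is the closure of the identified set, and each endpoint curve is a uniform limit of attainable curves.
\end{theorem}

\begin{corollary}[Sign of the bias]\label{cor:sign}
Under Assumptions~\ref{ass:std} and \ref{ass:fr} with $\ell=1$, suppose that in each stratum the observed cumulative hazards of the primary event and of the pooled competing events are no larger in arm $1$ than in arm $0$. Then, for every $u\le\infty$, the right side of \eqref{eq:g} is the maximum of the identified set.
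\end{corollary}

A shared frailty $Z_1=Z_2$ satisfies the lower bound $\ell=1$ whatever its distribution, by the Cauchy--Schwarz inequality. For such a treatment, the true NDE is thus at most the value computed from \eqref{eq:g}, and the true NCE is at least the computed value. A protective direct effect cannot be explained away by a shared proportional frailty.

\section{Efficient estimation and inference}
Fix either row of \eqref{eq:ext}. Write $\Psi_t(w)$ for the solution $F_k(t)$ in stratum $w$, and put $\eta_t(x)=\int\Psi_t(m,x)\,dP(m;a_0,x)$. The bound is $\psi_t=E\eta_t(X)$. By \eqref{eq:arm}--\eqref{eq:target}, the vector $y=(S^0,S^1,Q_0,Q_1,S,F_k)$ solves an equation
\[
y'=\sum_{a,j}v_{aj}(y)\,\lambda_j^a ,
\]
where the known functions $v_{aj}$ are smooth wherever the first five coordinates are positive. Let $\Phi(t,s)$ solve $\partial_t\Phi=\sum_{a,j}\nabla v_{aj}\{y(t)\}\lambda_j^a(t)\Phi$ with $\Phi(s,s)=I$. Let $\omega_{aj}(s,t;w)$ be the last coordinate of $\Phi(t,s)v_{aj}\{y(s)\}$.

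Let $\pi(a;x)$ be the propensity score and $p(m;a,x)$ the mediator density with respect to a finite measure. With $N_j(s)=I(T\le s,\Delta=j)$, define
\begin{align*}
\phi_t(O)={}&\frac{p(M;a_0,X)}{\pi(A;X)\,p(M;A,X)}\sum_{j=1}^J\int_0^t\omega_{Aj}(s,t;M,X)\,\frac{dN_j(s)-I(T\ge s)\lambda_j(s;A,M,X)\,ds}{P(T\ge s\mid A,M,X)}\\
&+\frac{I(A=a_0)}{\pi(a_0;X)}\{\Psi_t(M,X)-\eta_t(X)\}+\eta_t(X).
\end{align*}
We split a sample of $n$ independent observations in half and cross-fit \citep{chernozhukov2018}. On each half we fit $\pi$, $p$, the event hazards and the censoring hazard $\lambda_0$, and we evaluate the resulting $\widehat\phi_t$ on the other half. The average of the $n$ values is $\widehat\psi_t$.

\begin{theorem}[Asymptotic normality]\label{thm:est}
Suppose that, for some $c>0$, the true and fitted nuisance functions satisfy $\pi,p\in[c,1/c]$, $\lambda_j\le1/c$ for $j=0,\ldots,J$, and $S(t^*)\ge c$ in every stratum. Suppose that the fitted $\pi$, $p$ and hazards converge in $L_2$ at rate $o_P(n^{-1/4})$, with Lebesgue measure for time. Then $\phi_t-\psi_t$ is the efficient influence function of $\psi_t$, and
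\[
\sup_{t\le t^*}\Big|\widehat\psi_t-\frac1n\sum_{i=1}^n\phi_t(O_i)\Big|=o_P(n^{-1/2}).
\]
If this holds for both rows of \eqref{eq:ext}, then $\sqrt n(\widehat F_k^--F_k^-,\ \widehat F_k^+-F_k^+)$ converges weakly in $\ell^\infty[0,t^*]^2$ to a centered Gaussian process with the efficient covariance.
\end{theorem}

The condition on $S(t^*)$ follows from the bound on the hazards when $L\ge1$. No margin condition is needed, because the optimal exponents do not depend on the data. For $L=U=1$, $\phi_t$ is the uncentered influence function in Lemma~1 of \citet{deng2026}.

\section{Extensions}
\subsection{Informative censoring}\label{sec:cens}
The common cause may also affect censoring. In arm $a$, treat censoring as one more type in the discarded block $B_{1-a}$, and impose Assumption~\ref{ass:cr} on the enlarged arms. Theorem~\ref{thm:main} then holds without Assumption~\ref{ass:std}(iii), provided that $S^a(s)$ is replaced by $P(T>s\mid A=a,w)$ and $f_j^a$ by the observed subdensity of $\{T=s,\Delta=j\}$. The proof is unchanged, because it never uses the identity of the types in a discarded block.

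\subsection{Mediator--outcome confounding}
We next drop Assumption~\ref{ass:std}(ii). Let $a_0=a_k$, as in $\bm e_k$, and put $b=1-a_0$. Impose Assumption~\ref{ass:cr} given $(M^a,X)=w$ in arm $a$ and given $(M^{a_0},X)=w$ in the target world. Block $B_{a_0}$ still has the same law in its arm and in the target world. Block $B_b$ may have subdensities and survival function $(g_j,Q_b)$ in its arm but $(\widetilde g_j,\widetilde Q)$ in the target world. Assume that, for some $\Gamma\ge1$,
\begin{equation}\label{eq:med}
\widetilde g_j/\widetilde Q=\sigma_j(s,w)\,g_j/Q_b,\qquad \Gamma^{-1}\le\sigma_j\le\Gamma,\qquad j\in B_b .
\end{equation}

\begin{proposition}\label{prop:med}
Let $\ell\le1\le u$, and let the conditional laws of the mediator be continuous. In this model, Theorem~\ref{thm:main}(ii) holds with $(\widetilde g_j,\widetilde Q)$ in place of $(g_j,Q_b)$ in \eqref{eq:target}, taking $\sigma_j=\Gamma^{-1}$ for $F_k^+$ and $\sigma_j=\Gamma$ for $F_k^-$.
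\end{proposition}

Since $F_k^{\overline1}$ remains identified, this gives sharp bounds on the NCE with parts (ii), (iii) and (iv) of Assumption~2 of \citet{deng2026} all relaxed.

\section{An example with constant hazards}
Let $J=2$, $k=1$ and $\ab=(1,1,0)$, and let the observed hazards depend only on the arm. Then $Q_1/S^1=1+\lambda_2^1s+O(s^2)$ and $S/Q_1=1-\lambda_2^0s+O(s^2)$. For constant exponents,
\[
\mathrm{NCE}_1(t)=\tfrac12\lambda_1^1t^2(\beta_1\lambda_2^0-\alpha_1\lambda_2^1)+O(t^3).
\]
The same expansion applies to \eqref{eq:fr}, where $S/S^1=1-(\lambda_2^0-\lambda_2^1)s+O(s^2)$. Table~\ref{tab:ex} compares the three models for a treatment that lowers the competing hazard. A proportional frailty changes the size of the early competing effect but not its sign. Under Assumption~\ref{ass:cr}, the effect is positive for small $t$ if $\lambda_2^1/\lambda_2^0<L/u$, and it can have either sign if $L/u<\lambda_2^1/\lambda_2^0<U/\ell$.

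\begin{table}[ht]
\centering
\caption{Limits as $t\to0$ of the sharp bounds on $\mathrm{NCE}_1(t)/(\frac12\lambda_1^1t^2)$, for $\lambda_2^1\le\lambda_2^0$.}\label{tab:ex}
\begin{tabular}{lcc}
\toprule
Model & Lower bound & Upper bound\\
\midrule
No common cause, formula \eqref{eq:g} & $\lambda_2^0-\lambda_2^1$ & $\lambda_2^0-\lambda_2^1$\\
Proportional frailty, Theorem~\ref{thm:frailty} & $\ell(\lambda_2^0-\lambda_2^1)$ & $u(\lambda_2^0-\lambda_2^1)$\\
General common cause, Theorem~\ref{thm:main} & $L\lambda_2^0-u\lambda_2^1$ & $U\lambda_2^0-\ell\lambda_2^1$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}
Formula \eqref{eq:g} is one member of a family of sharp results that runs from independent to unrestricted event types. The general bounds require only three scalar differential equations per stratum, and they retain efficient root-$n$ inference. The ranges $[\ell,u]$ and $[L,U]$ cannot be learned from the data, since Theorem~\ref{thm:main} shows that every choice is compatible with every observed law.

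Several questions remain open. If $L>1$ and the block of $k$ contains other types, Theorem~\ref{thm:main}(i) describes the identified set, but we have no explicit endpoints. If the competing types have different proportional frailties, the bounds of Theorem~\ref{thm:main} are valid but may not be sharp in that submodel. Proposition~\ref{prop:med} covers only $a_0=a_k$. Finally, the equations \eqref{eq:fr} have kinks at $S=S^0$ and $S=S^1$, so Theorem~\ref{thm:est} does not cover the frailty bounds.

\appendix
\section*{Supplementary material}

\section{Proof of Theorem~\ref{thm:main}}
We work in a fixed stratum, and identities between densities hold almost everywhere.

Let $h(s,z)\ge0$ be integrable in $s$, continuous and nondecreasing in $z\ge0$, and zero at $z=0$. The equation $z'=-h(s,z)$ has a nonnegative solution by Carath\'eodory's theorem. If $\widetilde z$ solves a second such equation, then differentiating on $\{z>\widetilde z\}$ gives
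\begin{equation}\label{eq:ode}
\{z(t)-\widetilde z(t)\}_+\le\{z(v)-\widetilde z(v)\}_++\int_v^t(\widetilde h-h)_+\{s,\widetilde z(s)\}\,ds,\qquad v\le t.
\end{equation}
Hence solutions are unique, decrease when $h$ increases, and depend continuously on $h$ and the initial value. In particular, \eqref{eq:arm}--\eqref{eq:target} and \eqref{eq:fr} have unique solutions, which are continuous in constant exponents. The same comparison gives $Q_b\ge S^b>0$ and $Q_b\ge S$.

The first lemma derives the equations from Assumption~\ref{ass:cr}. The second shows that every solution comes from a joint law. The third finds the extreme solutions.

\begin{lemma}\label{lem:nec}
Suppose that two blocks have cross-ratios in $[\ell,u]$. For $j\in B_b$, let $g_j$ be the subdensity of $\{R_b=s,D_b=j\}$ and $f_j$ that of a type-$j$ first event. Let $Q_b(s)=P(R_b>s)>0$ and $S(s)=K(s,s)$. Then
\[
(S/Q_b)^u g_j\le f_j\le(S/Q_b)^\ell g_j .
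\]
\end{lemma}

\begin{proof}
Take $b=0$, fix $s$, and put $q(v)=g_j(s\mid v)$. Then $-q'=\sum_lg_{jl}(s,v)$ and $-\partial_vK=\sum_lg_l(v\mid s)$. Summing the cross-ratio inequalities over $l$ gives
\[
\ell\,q\,(-\partial_vK)\le K(-q')\le u\,q\,(-\partial_vK).
\]
So $qK^{-\ell}$ is nonincreasing and $qK^{-u}$ is nondecreasing in $v$ while $K>0$. If $K$ reaches zero, then so does $q$, and both stay there. Now compare $v=0$ with $v=s$.
\end{proof}

\begin{lemma}\label{lem:con}
Let $g_j\ge0$ be integrable, with $Q_b=1-\int_0^\cdot g_{B_b}>0$ on $[0,t^*]$. Let $\beta_j(s)$ be measurable and bounded away from zero and infinity, and let $(f_j,S)$ solve \eqref{eq:target}. There is a joint law of the two blocks with marginal subdensities $g_j$ and first-event subdensities $f_j$. Its cross-ratio $\theta_{jl}(s,v)$ equals $\beta_j(s)$ for $v<s$ and $\beta_l(v)$ for $s<v$.
\end{lemma}

\begin{proof}
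Put $h_j(s,z)=\{z/Q_{a_j}(s)\}^{\beta_j(s)}g_j(s)$. For $v\le s$, let $K(s,v)$ be the value at $s$ of the solution of $z'=-h_{B_0}(\cdot,z)$ with $z(v)=S(v)$. Then $K(s,s)=S(s)$ and $K(s,0)=Q_0(s)$. The equation for $S$ has the additional term $-h_{B_1}$. Hence \eqref{eq:ode} gives $0\le K(s,v)-K(s,v')\le\int_v^{v'}f_{B_1}$ for $v<v'\le s$, and $K(s,\cdot)$ is absolutely continuous. Where $K(s,v)>0$, the equation is smooth in $z$, and differentiation in the initial condition gives
\[
\partial_vK(s,v)=-e(s,v)f_{B_1}(v),\qquad e(s,v)=\exp\Big[-\int_v^s\partial_zh_{B_0}\{r,K(r,v)\}\,dr\Big].
\]

Draw the first event from the subdensities $f_j$. If it is of type $l\in B_1$ at time $v$, set $(R_1,D_1)=(v,l)$. Then generate $(R_0,D_0)$ from the hazards $\partial_zh_j\{s,K(s,v)\}$, $j\in B_0$, for $s>v$ and while $K(s,v)>0$. Proceed symmetrically if the first event is in $B_0$. A block that receives no event has time $\infty$.

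For $v<s$ with $K(s,v)>0$, this law has
\[
g_l(v\mid s)=f_l(v)e(s,v),\qquad g_{jl}(s,v)=f_l(v)e(s,v)\,\partial_zh_j\{s,K(s,v)\},
\]
and $g_{jl}=0$ where $K=0$. Thus $\sum_lg_{jl}(s,v)=-\partial_vh_j\{s,K(s,v)\}$. Integrating, and using continuity at the first zero of $K(s,\cdot)$ if there is one, we obtain
\[
g_j(s\mid v)=f_j(s)+\int_v^s\sum_lg_{jl}(s,v')\,dv'=h_j\{s,K(s,v)\}.
\]
At $v=0$ this is the required marginal $g_j(s)$. It also gives
\[
P(R_0>s,R_1>v)=S(v)-\int_v^sh_{B_0}\{r,K(r,v)\}\,dr=K(s,v).
\]
The cross-ratio is therefore $K\partial_zh_j/h_j=\beta_j(s)$. The case $s<v$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:cmp}
Partition the types into $\cE$ and $\cC$. Suppose that $L\le1$, or that no block meets both sets. Mark with a star the solution of \eqref{eq:arm}--\eqref{eq:target} with exponents $(u,L)$ on $\cE$ and $(\ell,U)$ on $\cC$. Every solution with $\alpha_j\in[\ell,u]$ and $\beta_j\in[L,U]$ satisfies $F_\cE\le F_\cE^*$ and $F_\cC\ge F_\cC^*$ on $[0,t^*]$.
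\end{lemma}

\begin{proof}
Put $c_j=f_j^{a_j}(S^{a_j})^{-u}$ for $j\in\cE$ and $c_j=f_j^{a_j}(S^{a_j})^{-\ell}$ for $j\in\cC$. Since $Q_b\ge\max(S^b,S)$, we have, for $j\in B_b$ and while $S>0$,
\begin{align}
S^{-L}f_j\le Q_b^{-L}g_j\le c_jQ_b^{u-L}&\qquad(j\in\cE),\label{eq:E}\\
Q_b^{-L}g_j\ge c_jQ_b^{\ell-L},\quad f_j\ge c_jS^UQ_b^{\ell-U}&\qquad(j\in\cC).\label{eq:C}
\end{align}
The starred solution satisfies these with equality. This remains so if we start it at $S^*(0)=1+\epsilon$, which we now do, leaving $Q_b^*$ unchanged. Define
\[
Z=1-F_\cE^*-F_\cC,\qquad N=S^*-Z=\epsilon+F_\cC-F_\cC^* .
\]
Since $S-Z=F_\cE^*-F_\cE$, it suffices to prove $Z\le S$ and $N\ge0$ and then let $\epsilon\to0$. Let $t_0$ be the first zero of $\min(Z,S,N)$, or $t^*$ if there is none. Steps 1 and 2 take place on $[0,t_0)$.

\emph{Step 1.} Put $\varphi(z)=\int_z^1r^{-L}dr$, and define
\[
W=\varphi(Z)-\varphi(S),\quad V_b=\{\varphi(Q_b^*)-\varphi(Q_b)\}_+,\quad d_b=\sum_{j\in B_b\cap\cE}\{(Q_b^*)^{-L}g_j^*-Q_b^{-L}g_j\}.
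\]
We claim that $V_b'\le d_b$. On $\{Q_b^*<Q_b\}$, \eqref{eq:C} and $\ell\ge L$ give
\[
V_b'-d_b\le\sum_{j\in B_b\cap\cC}c_j\{(Q_b^*)^{\ell-L}-Q_b^{\ell-L}\}\le0 .
\]
On $\{Q_b^*\ge Q_b\}$, we have $V_b'=0$ almost everywhere, and $d_b\ge0$ by \eqref{eq:E} and $u\ge L$.

Next, $Z<S^*$ and \eqref{eq:E} give
\[
W'=Z^{-L}(f_\cE^*+f_\cC)-S^{-L}(f_\cE+f_\cC)\ge d_0+d_1+(Z^{-L}-S^{-L})f_\cC .
\]
Both $z^{-L}$ and $\varphi$ are decreasing, so the last term equals $\gamma W$ for a locally integrable $\gamma\ge0$. Hence $(W-V_0-V_1)'\ge\gamma(W-V_0-V_1)$. All three functions start at zero, so
\begin{equation}\label{eq:W}
W\ge V_0+V_1\ge0 .
\end{equation}
In particular $Z\le S$.

\emph{Step 2.} We show that $Z/S\le Q_b^*/Q_b$ if $B_b$ meets $\cC$. This is clear where $Q_b^*\ge Q_b$, and by \eqref{eq:ode} that is everywhere if $B_b\subset\cC$. Otherwise $L\le1$. Where $Q_b^*<Q_b$, a change of variable in \eqref{eq:W} gives
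\[
S^{1-L}\varphi(Z/S)=W\ge V_b=Q_b^{1-L}\varphi(Q_b^*/Q_b).
\]
Since $S^{1-L}\le Q_b^{1-L}$, we get $\varphi(Z/S)\ge\varphi(Q_b^*/Q_b)$, as required. For $j\in B_b\cap\cC$, it follows from \eqref{eq:C} that
\begin{equation}\label{eq:key}
f_j\ge c_jS^\ell(S/Q_b)^{U-\ell}\ge c_jZ^\ell(Z/Q_b^*)^{U-\ell}=(Z/Q_b^*)^Ug_j^* .
\end{equation}
Therefore
\[
N'\ge-\{(S^*)^U-Z^U\}\sum_{j\in\cC}(Q_{a_j}^*)^{-U}g_j^* .
\]

\emph{Step 3.} Suppose that $Z(t_0)>0$. Then $N'\ge-\widetilde\gamma N$ with $\widetilde\gamma$ integrable on $[0,t_0]$, so $N(t_0)>0$. Also $S(t_0)\ge Z(t_0)>0$. Hence $t_0=t^*$ and the proof is complete. Suppose instead that $Z(t_0)=0$, that is, $F_\cE^*(t_0)+F_\cC(t_0)=1$. For $t\ge t_0$,
\[
F_\cE(t)\le1-F_\cC(t_0)\le F_\cE^*(t),\qquad F_\cC^*(t)\le1+\epsilon-F_\cE^*(t_0)\le\epsilon+F_\cC(t). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pair $(R_a,D_a)$ is the same random variable in arm $a$ and in the target world. Lemma~\ref{lem:nec} applied to arm $a$ gives \eqref{eq:arm} for $j\in B_a$. Applied to the target world, it gives \eqref{eq:target}. So every admissible law produces curves of the form in (i).

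Conversely, fix admissible exponents and solve the equations. Lemma~\ref{lem:con} gives a law for the target world. For arm $a$, keep the $g_j$ and $\alpha_j$ for $j\in B_a$. For the other block, solve \eqref{eq:arm} with the arm-$a$ functions $(S^a,f_j^a)$ and exponent $\ell$. With these marginals and exponents, $(f_j^a,S^a)$ solves \eqref{eq:target}. Lemma~\ref{lem:con} thus gives a law for arm $a$ with the observed first-event subdensities and cross-ratios in $[\ell,u]$.

This law and the target law have the same marginal for block $B_a$. Draw the target pair first, and then draw the other block of each arm from its conditional law given the shared block. Within each block, assign the drawn time to the drawn type and $\infty$ to the other types. This defines all $2J$ times. The construction is measurable in $w$, so it can be driven by one uniform variable $\Xi$. Take $\Xi$ independent of $(X,A,M^0,M^1)$, and generate these variables and independent censoring from their observed conditional laws. Assumptions~\ref{ass:std} and \ref{ass:cr} hold and the observed law is reproduced. This proves (i).

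For (ii), apply Lemma~\ref{lem:cmp} with $\cE=\{k\}$ and with $\cC=\{k\}$, and integrate over $\nu$. Both endpoint curves are attained, by (i). Moving the constant exponents continuously from one row of \eqref{eq:ext} to the other gives every intermediate value.
\end{proof}

\section{Proofs of Propositions~\ref{prop:limit} and \ref{prop:med}}
\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $G_j(v)=P_w(R_{a_j}\le v,D_{a_j}=j)$ in the target world. For $v\le t$, the event $\{R_b\le t,D_b=k,R_b<R_{1-b}\}$ contains the intersection of $\{R_b\le v,D_b=k\}$ and $\{R_{1-b}>v\}$, and it lies in their union. Its probability is also at most $G_k(t)$. The bounds now follow from
\[
F_k^b\le G_k\le G,\qquad S^{1-b}\le Q_{1-b}\le1-F^{1-b}_{B_{1-b}} .
\]

It remains to show that \eqref{eq:ext} reaches them in each stratum. If $\alpha_j=\ell$, then $G_j\to F_j^{a_j}$ uniformly. If some $j\in B_a$ has $\alpha_j=u$, then $Q_a\to S^a$ uniformly, because $\int(Q_a/S^a)^uf_j^a\le1$, $Q_a\ge S^a$ is monotone and $f_j^a>0$. So $G_k$ and $Q_{1-b}$ tend to their upper bounds for $F_k^+$, and to their lower bounds for $F_k^-$.

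Fix $\epsilon\in(0,1)$, and let $t'$ be the smaller of $t$ and the first time at which $S=\epsilon$. A type with $\beta_j=L$ has $F_j=G_j+o(1)$ on $[0,t']$. A type with $\beta_j=U$ gains only $o(1)$ on the set $\{S\le(1-\epsilon)Q_{a_j}\}$.

For $F_k^+$, if $t'=t$ then $F_k(t)=G_k(t)+o(1)$. Otherwise let $v\le t'$ be the last time at which $S\ge(1-\epsilon)\min_aQ_a$. Then
\[
F_k(t)\ge F_k(v)+S(v)-\epsilon-o(1)\ge G_k(v)+\min_aQ_a(v)-2\epsilon-o(1),
\]
and $G_k(v)+Q_b(v)\ge G_k(t)$. For $F_k^-$, let $v\le t'$ be the last time at which $S\ge(1-\epsilon)Q_b$. Then
\[
F_k(t)\le1-S(v)-\sum_{j\ne k}F_j(v)+\epsilon+o(1)\le G_k(v)+Q_{1-b}(v)-1+2\epsilon+o(1).
\]
Let $\epsilon\to0$ and apply dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:med}]
The proof of Lemma~\ref{lem:cmp} uses \eqref{eq:arm} for block $B_b$ only to obtain $V_b'\le d_b$ and \eqref{eq:key}. We verify both with $(\widetilde g_j,\widetilde Q)$ in place of $(g_j,Q_b)$.

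For the lower bound, $B_b\subset\cE$ and $Q_b^*\le Q_b$. Thus $\widetilde Q^*=(Q_b^*)^\Gamma\le Q_b^\Gamma\le\widetilde Q$, and $V_b'=d_b$. For the upper bound, $B_b\subset\cC$ and $Q_b^*\ge Q_b$. Since $\ell\le1$, we have $g_j/Q_b\ge c_jQ_b^{\ell-1}\ge g_j^*/Q_b^*$. By \eqref{eq:med}, $\widetilde g_j/\widetilde Q\ge\widetilde g_j^*/\widetilde Q^*$, so $\widetilde Q\le\widetilde Q^*$ and $V_b=d_b=0$. Since $U\ge1$,
\[
f_j\ge S^U\widetilde Q^{1-U}(\widetilde g_j/\widetilde Q)\ge(Z/\widetilde Q^*)^U\widetilde g_j^* .
\]

For attainment, draw $M^0$ and $M^1$ independently given $X$, so that they differ almost surely. Generate the times at $m=M^{a_0}$ from the target and arm-$a_0$ laws, joined along $B_{a_0}$ as before. Generate the times at $m=M^b$ from the arm-$b$ law. Intermediate values follow by continuity.
\end{proof}

\section{Proofs of Theorem~\ref{thm:frailty} and Corollary~\ref{cor:sign}}
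Fix a stratum. Subscripts on $K$ and $H$ denote partial derivatives. Let $r_1^a$ and $r_2^a$ be the cumulative baseline hazards of the primary and pooled competing events, the latter being divided among its types in proportion to their observed hazards. With $K=\mathcal L$, the model reproduces the data exactly when
\begin{equation}\label{eq:clock}
(r_i^a)'=f_i^a/|K_i(r_1^a,r_2^a)|,\qquad r_i^a(0)=0,\qquad i=1,2,\quad a=0,1.
\end{equation}
In that case $K(r_1^a,r_2^a)=S^a$, and the target world has
\begin{equation}\label{eq:cross}
S=K(r_1^1,r_2^0),\qquad f_1=\frac{K_1(r_1^1,r_2^0)}{K_1(r_1^1,r_2^1)}f_1^1,\qquad f_2=\frac{K_2(r_1^1,r_2^0)}{K_2(r_1^0,r_2^0)}f_2^0 .
\end{equation}
These relations and $\theta=KK_{12}/(K_1K_2)$ are invariant under smooth increasing changes of each coordinate.

\paragraph{Validity.}
We have $\partial_2\log|K_1|=\theta\,\partial_2\log K$, and symmetrically, and $K$ is monotone in each argument. So \eqref{eq:cross} gives $f_1=(S/S^1)^{\theta_1}f_1^1$ and $f_2=(S/S^0)^{\theta_2}f_2^0$ for some $\theta_i(s)\in[\ell,u]$. Hence
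\[
f_1\le\rho_{u,\ell}(S/S^1)f_1^1,\qquad f_2\ge\rho_{\ell,u}(S/S^0)f_2^0 .
\]
Mark with a star the solution of \eqref{eq:fr} for $(\alpha,\beta)=(u,\ell)$. Put $\delta_1=F_1-F_1^*$ and $\delta_2=F_2^*-F_2$, so that $S-S^*=\delta_2-\delta_1$. Where $\delta_1\ge\delta_2$, we have $S\le S^*$ and $\delta_1'\le0$. Where $\delta_2\ge\delta_1$, we have $S\ge S^*$ and $\delta_2'\le0$. Thus $\max(\delta_1,\delta_2)$ is nonincreasing, and $F_1\le F_1^*$. The lower bound follows by reversing the inequalities.

\paragraph{Sharpness.}
Fix $(\alpha,\beta)\in(\ell,u)^2$, and now mark with a star the corresponding solution of \eqref{eq:fr}. By continuity in $(\alpha,\beta)$, it suffices to approximate $F_1^*$ uniformly by attainable curves. We first construct a survival function $K$ that produces $F_1^*$, and then approximate $K$ by Laplace transforms. The constructions are measurable in $w$, and all constants are uniform in $w$.

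\emph{Step 1: a survival function with two Clayton pieces.} Choose $H_0$ so large that $e^{-H_0}<\inf_{a,w}S^a(t^*)$. Let $t_0$ be the first time at which $S^*=e^{-H_0}$, or $t^*$ if there is none. On $[0,t_0]$, the functions $\Lambda_i^*=\int_0^\cdot f_i^*/S^*$ have derivatives bounded away from zero and infinity. Hence $\Lambda_2^*=\chi(\Lambda_1^*)$ for an increasing bi-Lipschitz $\chi$, which we extend to $[0,\infty)$ with slope one. Fix $\gamma$ with $\max(\ell,1)<\gamma<u$, and put
\[
\psi_\vartheta(h)=\int_0^h\exp\{(\vartheta-1)\min(z,H_0)+(\gamma-1)(z-H_0)_+\}\,dz .
\]
Define $H$ on $[0,\infty)^2$ by
\[
\psi_\vartheta\{H(r_1,r_2)\}=\int_0^{r_1}\psi_\vartheta'\{z+\chi(z)\}\,dz+\int_0^{r_2}\psi_\vartheta'\{\chi^{-1}(z)+z\}\,dz,
\]
with $\vartheta=\alpha$ where $r_2\ge\chi(r_1)$ and $\vartheta=\beta$ where $r_2\le\chi(r_1)$. Then
\begin{equation}\label{eq:H}
H_1=\psi_\vartheta'\{r_1+\chi(r_1)\}/\psi_\vartheta'(H),\qquad H_2=\psi_\vartheta'\{\chi^{-1}(r_2)+r_2\}/\psi_\vartheta'(H).
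\end{equation}
On the curve $r_2=\chi(r_1)$, both definitions give $H=r_1+r_2$ and $H_1=H_2=1$. So $H$ is continuously differentiable.

We have $\psi_\vartheta'\asymp1+\psi_\vartheta$, and $\psi_\vartheta(H)\gtrsim\psi_\vartheta\{r_1+\chi(r_1)\}$ because $\chi$ is Lipschitz. Thus $H_1$ is bounded, and similarly $H_2$. Put $K=e^{-H}$. Since $\log\psi_\vartheta'$ is Lipschitz, \eqref{eq:H} shows that $\log K$, $\log|K_1|$ and $\log|K_2|$ are Lipschitz on the quadrant. Differentiating \eqref{eq:H} gives $H_{12}=-H_1H_2(\log\psi_\vartheta')'(H)$, so
\[
KK_{12}/(K_1K_2)\in\{\alpha,\beta,\gamma\}\quad\text{almost everywhere.}
\]
In particular $K_{12}>0$. Also $K(0,0)=1$, and $K\to0$ as either argument grows. So $K$ is the survival function of a positive random pair $(V_1,V_2)$.

\emph{Step 2: this $K$ produces $F_1^*$.} The system \eqref{eq:clock} is locally Lipschitz, and $K(r_1^a,r_2^a)=S^a$ confines it to a compact set. It therefore has a unique solution on $[0,t^*]$. We claim that $r_1^1=\Lambda_1^*$ on $[0,t_0]$.

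Let $q$ solve $q'=f_2^1/|K_2(\Lambda_1^*,q)|$ with $q(0)=0$, and put $z=K(\Lambda_1^*,q)$. Note that $q\ge\Lambda_2^*$ exactly when $z\le S^*$. While $z>e^{-H_0}$, \eqref{eq:H} gives
\[
|K_1(\Lambda_1^*,q)|\,(\Lambda_1^*)'=f_1^*/\rho_{\alpha,\beta}(S^*/z).
\]
Thus $z'=-f_1^*/\rho_{\alpha,\beta}(S^*/z)-f_2^1$. By \eqref{eq:fr}, $S^1$ solves the same equation, so $z=S^1$ throughout $[0,t_0]$. The last display then equals $f_1^1$, so $(\Lambda_1^*,q)$ solves \eqref{eq:clock} for arm $1$. This proves the claim. Exchanging the coordinates gives $r_2^0=\Lambda_2^*$.

Consequently the CIF in \eqref{eq:cross} equals $F_1^*$ on $[0,t_0]$. After $t_0$ it differs from $F_1^*$ by at most $e^{-H_0}$, which is the remaining probability.

\emph{Step 3: approximation by frailties.} Put $Z_i=e^{-V_i/\epsilon}\in(0,1)$. Let $\zeta_1,\zeta_2$ be independent standard Gumbel variables, and for real $\xi_i$ put $Y_i=(\xi_i+\epsilon\zeta_i)_+$. The Laplace transform of $(Z_1,Z_2)$ satisfies
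\[
\mathcal L(e^{\xi_1/\epsilon},e^{\xi_2/\epsilon})=P(V_i>\xi_i+\epsilon\zeta_i,\ i=1,2)=E\,K(Y_1,Y_2).
\]
Write $K^\epsilon$ for this function in the coordinates
\[
r_i=EY_i=\epsilon\int_0^{\exp(\xi_i/\epsilon)}\frac{1-e^{-z}}{z}\,dz .
\]
Each $r_i$ is a smooth increasing change of the Laplace argument on $[0,\infty)$, and $dr_i/d\xi_i=P(Y_i>0)$. Hence
\[
K_i^\epsilon=E\{K_i(Y)\mid Y_i>0\},\qquad K_{12}^\epsilon=E\{K_{12}(Y)\mid Y_1>0,Y_2>0\}.
\]

With or without conditioning on $Y_i>0$, the variable $|Y_i-r_i|/\epsilon$ has an exponential tail, uniformly in $\xi_i$. Indeed, $|r_i-(\xi_i)_+|\le\epsilon E|\zeta_i|$ and $|Y_i-(\xi_i)_+|\le\epsilon|\zeta_i|$. For $\xi_i\ge0$, the conditioning event has probability at least $1-e^{-1}$. For $\xi_i<0$, use $P(\zeta_i>z+z'\mid\zeta_i>z)\le e^{-z'}/(1-e^{-1})$ for $z,z'\ge0$.

The functions $K$, $|K_1|$, $|K_2|$ and $K_1K_2/K$ have Lipschitz logarithms. Their expectations at $Y$, conditional or not, therefore equal their values at $r$ times $1+o(1)$, uniformly as $\epsilon\to0$. Since $\alpha,\beta,\gamma\in(\ell,u)$, the cross-ratio of $K^\epsilon$ lies in $[\ell,u]$ for small $\epsilon$.

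Solving \eqref{eq:clock} with $K^\epsilon$ now gives a model that satisfies Assumption~\ref{ass:fr} and reproduces the data exactly. Its solutions stay in a fixed compact set, and $K_i^\epsilon\to K_i$ uniformly there. By Gronwall's inequality they converge uniformly to the solutions for $K$, and so does the CIF in \eqref{eq:cross}. Let $\epsilon\to0$ and then $H_0\to\infty$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:sign}]
The survival function $S=\exp\{-\int_0^\cdot(\lambda_1^1+\lambda_2^0)\}$ in \eqref{eq:g} satisfies $S^0\le S\le S^1$. Thus $\rho_{u,1}(S/S^1)=S/S^1$ and $\rho_{1,u}(S/S^0)=S/S^0$. So \eqref{eq:g} equals $F^{[u,1]}$ for every finite $u$, and it is attained by constant frailties. The case $u=\infty$ follows because the validity proof uses $\theta$ only on a compact rectangle in each stratum, where $\theta$ is continuous and hence bounded.
\end{proof}

\section{Proof of Theorem~\ref{thm:est}}
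Condition on one training half. Let $\epsilon_n=o_P(n^{-1/4})$ be the sum of the $L_2$ errors, and put $\delta(w)=\sum_{a}\sum_{j=0}^J\int_0^{t^*}|\widehat\lambda_j^a-\lambda_j^a|$. All bounds below are uniform in $s$ and $t$.

The trajectories $y$ and $\widehat y$ lie in a fixed compact box on which the $v_{aj}$ are smooth. By Gronwall's inequality, $y-\widehat y$ and $\omega-\widehat\omega$ are $O(\delta)$. The difference $e=y-\widehat y$ satisfies
\[
e'=\sum_{a,j}\big\{\nabla v_{aj}(\widehat y)\widehat\lambda_j^ae+v_{aj}(\widehat y)(\lambda_j^a-\widehat\lambda_j^a)+O(|e|^2+|e||\lambda_j^a-\widehat\lambda_j^a|)\big\}.
\]
Variation of constants gives
\begin{equation}\label{eq:lin}
\Psi_t-\widehat\Psi_t=\sum_{a,j}\int_0^t\widehat\omega_{aj}(s,t)(\lambda_j^a-\widehat\lambda_j^a)(s)\,ds+O(\delta^2).
\end{equation}

The mean of the first term of $\widehat\phi_t$ is
\[
\sum_{a,j}\int\!\!\int_0^t\frac{\pi(a;x)\,p(m;a,x)\,\widehat p(m;a_0,x)\,P(T\ge s\mid a,w)}{\widehat\pi(a;x)\,\widehat p(m;a,x)\,p(m;a_0,x)\,\widehat P(T\ge s\mid a,w)}\ \widehat\omega_{aj}(\lambda_j^a-\widehat\lambda_j^a)\,ds\,d\nu .
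\]
The fraction differs from one by $O(\epsilon_n)$ in $L_2$. By the Cauchy--Schwarz inequality and \eqref{eq:lin}, this mean is $\psi_t-\int\widehat\Psi_t\,d\nu+O(\epsilon_n^2)$. The remaining terms have mean
\[
\int\widehat\Psi_t\,d\nu+E\Big[\Big\{\frac{\pi(a_0;X)}{\widehat\pi(a_0;X)}-1\Big\}\Big\{\int\widehat\Psi_t\,dP(m;a_0,X)-\widehat\eta_t(X)\Big\}\Big]=\int\widehat\Psi_t\,d\nu+O(\epsilon_n^2).
\]
Hence
\begin{equation}\label{eq:rem}
\sup_t|E\widehat\phi_t-\psi_t|=O(\epsilon_n^2),\qquad\sup_t\|\widehat\phi_t-\phi_t\|_{L_2(P)}=O(\epsilon_n).
\end{equation}

The function $\omega(s,t)$ is bounded and Lipschitz in $t$. So $\phi_t$ is bounded and
\[
|\phi_{t'}-\phi_t|\le C(t'-t)+C\,I(t<T\le t',\Delta\ne0),\qquad t<t',
\]
and the same holds for $\widehat\phi_t$. The classes $\{\phi_t\}$ and $\{\widehat\phi_t-\phi_t\}$ can therefore be covered by $O(r^{-2})$ brackets of $L_2(P)$-size $r$, with a nonrandom constant. A class with a finite bracketing integral $J_{[\,]}$ is Donsker. If its members are uniformly bounded and have $L_2$ norms below $r$, the expected supremum of its empirical process is $O\{J_{[\,]}(r)+J_{[\,]}(r)^2r^{-2}n^{-1/2}\}$ \citep[Theorem 19.5 and Lemma 19.36]{vaart1998}. Apply the second fact to $\{\widehat\phi_t-\phi_t\}$, letting $n\to\infty$ and then $r\to0$. With \eqref{eq:rem}, this gives the uniform expansion. The first fact gives weak convergence.

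Finally, apply \eqref{eq:rem} with $P$ as the fitted law and $dP_\epsilon=(1+\epsilon h)\,dP$ as the true law, where $h$ is bounded and centered. The nuisance functions change by $O(\epsilon)$, so
\[
\psi_t(P_\epsilon)=\psi_t(P)+\epsilon E(\phi_th)+O(\epsilon^2).
\]
Such $h$ are dense in the nonparametric tangent space. Thus $\phi_t-\psi_t$ is the efficient influence function. \qed

\end{document}
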